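\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}

\title[Nonautonomous Ornstein-Uhlenbeck equations]{An Elementary Proof of
Maximal $L^2$ Regularity for Nonautonomous Ornstein-Uhlenbeck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geissert and Lunardi proved that the parabolic operator associated with time
dependent Ornstein-Uhlenbeck operators has domain $H^{1,2}$ in the $L^2$ space
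of its invariant measure. We give a short, self-contained proof under the same
hypotheses. It consists of integrations by parts and a cutoff argument, and it
uses neither semigroups nor interpolation. The same computation covers the
periodic case and the backward Cauchy problem.
\end{abstract}

\maketitle

\section{Introduction}

An Ornstein-Uhlenbeck operator in $\R^n$ is a second order operator with
constant diffusion and linear drift,
\[
\cL\varphi(x)=\tfrac12\Tr\big(BB^*\D^2\varphi(x)\big)
+\langle Ax,\D\varphi(x)\rangle .
\]
If $B$ is invertible and $e^{tA}$ decays exponentially, $\cL$ has a Gaussian
invariant measure, and its domain in the $L^p$ space of this measure is the
weighted Sobolev space $W^{2,p}$. See \cite{Lun97} for $p=2$, \cite{MPRS02} for
$1<p<\infty$, and \cite{DPZ02,ACF21} for infinite dimensional counterparts.

Our purpose is to give an elementary proof of the nonautonomous $L^2$ result,
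which is due to Geissert and Lunardi \cite{GL08}. It concerns the operator
\begin{equation}\label{G}
\cG u=\partial_tu+\cL(t)u,\qquad
\cL(t)u=\tfrac12\Tr\big(B(t)B^*(t)\D^2u\big)+\langle A(t)x+f(t),\D u\rangle ,
\end{equation}
in $\R^{1+n}$, where $\D$ denotes differentiation in $x$. The matrix functions
$A,B:\R\to\R^{n\times n}$ and the function $f:\R\to\R^n$ are bounded and
continuous. Let $U(t,s)$ be the solution of $\partial_tU(t,s)=A(t)U(t,s)$,
$U(s,s)=I$. As in \cite{GL08}, we suppose that there are $\mu_0,M,\omega>0$
with
\begin{equation}\label{hyp}
|B(t)\xi|\ge\mu_0|\xi|,\qquad \|U(t,s)\|\le Me^{-\omega(t-s)},
\qquad \xi\in\R^n,\ s\le t .
\end{equation}
Let $\nu_t$ be the Gaussian measure with mean and covariance
\[
m(t)=\int_{-\infty}^tU(t,r)f(r)\dd r,\qquad
Q(t)=\int_{-\infty}^tU(t,r)B(r)B^*(r)U^*(t,r)\dd r ,
\]
and let $\nu$ be the measure $\nu_t({\rm d}x)\dd t$ on $\R^{1+n}$.

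We write $H^{1,2}_\loc(\R^{1+n})$ for the space of real functions $u$ such that
$u$, $\partial_tu$, $\D u$ and $\D^2u$ are locally square integrable, and
$H^{1,2}(\R^{1+n},\nu)$ for the Hilbert space of those $u$ for which all four
are square integrable with respect to $\nu$. Let $D(G_0)$ be spanned by the
real and imaginary parts of the functions
\begin{equation}\label{exp}
\Phi(t)e^{i\langle x,h(t)\rangle},\qquad \Phi\in C^1_c(\R),\
h\in C^1_b(\R;\R^n),
\end{equation}
and let $G_0$ be the restriction of $\cG$ to $D(G_0)$. The main result is
\cite[Theorem 1.1]{GL08}.

\begin{theorem}\label{main}
The operator $G_0$ is closable in $L^2(\R^{1+n},\nu)$, and its closure $G$
satisfies
\begin{align*}
D(G)&=H^{1,2}(\R^{1+n},\nu)\\
&=\big\{u\in H^{1,2}_\loc(\R^{1+n})\cap L^2(\R^{1+n},\nu):
\cG u\in L^2(\R^{1+n},\nu)\big\}.
\end{align*}
\end{theorem}

Suppose next that $A$, $B$ and $f$ are $T$-periodic. Let
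$L^2_\#(\R^{1+n},\nu)$ and $H^{1,2}_\#(\R^{1+n},\nu)$ be the corresponding
spaces of $T$-periodic functions, with integrals taken over $(0,T)\times\R^n$.
Define $G_0^\#$ like $G_0$, but with $T$-periodic $C^1$ functions $\Phi$ and
$h$ in \eqref{exp}. The periodic statement is \cite[Theorem 1.2]{GL08}.

\begin{theorem}\label{periodic}
The operator $G_0^\#$ is closable in $L^2_\#(\R^{1+n},\nu)$, and its closure
$G_\#$ satisfies
\begin{align*}
D(G_\#)&=H^{1,2}_\#(\R^{1+n},\nu)\\
&=\big\{u\in H^{1,2}_\loc(\R^{1+n})\cap L^2_\#(\R^{1+n},\nu):
\cG u\in L^2_\#(\R^{1+n},\nu)\big\}.
\end{align*}
\end{theorem}

To our knowledge, two methods have been used for these results; see also the
survey \cite{Lor12}. In \cite{GL08}, $G$ is first identified as the generator
of the evolution semigroup, following \cite{DPL07}. The space derivatives of
the semigroup up to order four are then estimated through its kernel. The
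conclusion requires an abstract embedding theorem from interpolation theory,
Kato's theorem on fractional powers of accretive operators, and the real
interpolation of Gaussian Sobolev spaces. Geissert, Lorenzi and Schnaubelt
\cite{GLS10} treat all $p\in(1,\infty)$, for diffusion coefficients in
$C^1_b(\R)$. They pass to an operator with a dominating potential on the
unweighted $L^p$ space, and use parabolic $L^p$ theory and a covering theorem
of Besicovitch type.

We argue as one does for the heat equation, where the $L^2$ estimate of
$\D^2u$ comes from multiplying the equation by $\Delta u$. Here the multiplier
is
\[
\cN u=\Delta u-\langle Q(t)^{-1}(x-m(t)),\D u\rangle ,
\]
the symmetric Laplacian of $\nu_t$. For test functions, invariance of $\nu$
gives
\[
\mu_0^2\int|\D^2u|^2\dd\nu\le 2\int\cN u\;\cG u\dd\nu
+2\int\langle\D u,A^*\D u\rangle\dd\nu ,
\]
and one more integration by parts bounds $\cN u$ by $\D u$ and $\D^2u$. Hence
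the graph norm of $\cG$ is equivalent to the $H^{1,2}$ norm, and both
equalities in Theorem \ref{main} follow by approximation. No equation has to be
solved, and no regularity theorem is quoted. The method is specific to $p=2$.

The ingredients have precedents. Differentiating the equation and integrating
against an invariant measure is a classical device for autonomous operators;
see \cite[Chapter 10]{DPZ02} and \cite{DPL04}, and compare the $\Gamma_2$
calculus of \cite{BE85}. In \cite[Proposition 6.1]{GL08} it is applied to the
homogeneous equation $\cG u=0$. Lemma \ref{weight} is a known Gaussian
inequality, see \cite[Lemma 2.1]{Lun97} and \cite[Lemma 2.3]{MPRS02}. The
bounds on $Q$ are proved as in \cite[Section 2]{GLS10}, and the Fourier
approximation and the cutoffs are variants of those in
\cite[Sections 4 and 5]{GL08}. The point of this note is that the energy
computation also handles the term $\cG u$, and that it then replaces all the
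semigroup and interpolation theory.

Keeping the boundary terms in the same computation, we also recover
\cite[Theorem 1.3]{GL08}. No periodicity is assumed here.

\begin{theorem}\label{cauchy}
Let $T_1<T_2$ and $S=(T_1,T_2)\times\R^n$. Given $h\in L^2(S,\nu)$ and
$\varphi\in H^1(\R^n,\nu_{T_2})$, exactly one $u\in H^{1,2}(S,\nu)$ satisfies
$\cG u=h$ in $S$ and $u(T_2,\cdot)=\varphi$. With $C$ independent of the data,
\[
\|u\|_{H^{1,2}(S,\nu)}\le
C\big(\|h\|_{L^2(S,\nu)}+\|\varphi\|_{H^1(\R^n,\nu_{T_2})}\big).
\]
\end{theorem}

Section \ref{secprel} contains the facts about $\nu$ that we need, Section
\ref{secest} the a priori estimate, and Section \ref{secdense} a density lemma.
Theorems \ref{main} and \ref{periodic} are deduced in Section \ref{secdom}, and
Theorem \ref{cauchy} in Section \ref{seccauchy}.

\section{Preliminaries and notation, the invariant measure}\label{secprel}

We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and the scalar product of
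$L^2(\R^{1+n},\nu)$, also for vector valued functions; $|\D^2u|$ is the
Hilbert-Schmidt norm. We abbreviate $H=H^{1,2}(\R^{1+n},\nu)$. Constants $C$
depend only on $n$ and on the coefficients. We shall use the product rule
\begin{equation}\label{product}
\cG(vw)=v\,\cG w+w\,\cG v+\langle B^*\D v,B^*\D w\rangle .
\end{equation}

By \eqref{hyp}, $m$ and $Q$ are bounded. Differentiating their definitions
gives
\begin{equation}\label{ode}
m'=Am+f,\qquad Q'=AQ+QA^*+BB^* .
\end{equation}
The inverse $Q^{-1}$ is bounded too. Indeed, $|B^*\xi|\ge\mu_0|\xi|$ because
$B$ is a square matrix. If $a>0$ is a bound for the norm of $A$, Gronwall's
lemma gives $|U^*(t,r)\xi|\ge e^{-a(t-r)}|\xi|$ for $r\le t$. Thus
$\langle Q(t)\xi,\xi\rangle\ge\mu_0^2|\xi|^2/(2a)$.

So $\nu_t$ has the positive density
\[
\rho(t,x)=(2\pi)^{-n/2}(\det Q)^{-1/2}e^{-\frac12\langle z,x-m\rangle},
\qquad\text{where } z=z(t,x):=Q^{-1}(x-m).
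\]
Since $\D\rho=-\rho z$, for every $t$ we have
\begin{equation}\label{parts}
\int_{\R^n}\Div F\dd\nu_t=\int_{\R^n}\langle z,F\rangle\dd\nu_t,
\qquad F\in C^1_c(\R^n;\R^n).
\end{equation}

\begin{lemma}\label{invariance}
If $w\in C_c^\infty(\R^{1+n})$, then
$\frac{\rm d}{{\rm d}t}\int_{\R^n}w\dd\nu_t=\int_{\R^n}\cG w\dd\nu_t$.
In particular, $\int_{\R^{1+n}}\cG w\dd\nu=0$.
\end{lemma}

\begin{proof}
From \eqref{ode}, $Qz=x-m$ and $\D^2\rho=\rho\,(z\otimes z-Q^{-1})$ we obtain
\begin{align*}
\partial_t\rho
&=\rho\,\big[\tfrac12\langle Q'z,z\rangle-\tfrac12\Tr(Q^{-1}Q')
+\langle m',z\rangle\big]\\
&=\rho\,\big[\tfrac12|B^*z|^2-\tfrac12\Tr(BB^*Q^{-1})
+\langle Ax+f,z\rangle-\Tr A\big]\\
&=\tfrac12\Tr(BB^*\D^2\rho)-\Div\big(\rho\,(Ax+f)\big).
\end{align*}
Multiplying by $w$ and integrating by parts in $x$ gives
$\int w\,\partial_t\rho\dd x=\int\cL(t)w\dd\nu_t$, which is the claim.
\end{proof}

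\begin{lemma}\label{weight}
For $\psi\in C_c^\infty(\R^n)$ and $t\in\R$,
\[
\int_{\R^n}|z|^2\psi^2\dd\nu_t\le
\int_{\R^n}\big(2\psi^2\Tr Q^{-1}+4|\D\psi|^2\big)\dd\nu_t .
\]
\end{lemma}

\begin{proof}
By \eqref{parts} with $F=\psi^2z$, the left hand side is the integral of
$\psi^2\Tr Q^{-1}+2\psi\langle z,\D\psi\rangle$. Now use
$2\psi\langle z,\D\psi\rangle\le\frac12|z|^2\psi^2+2|\D\psi|^2$.
\end{proof}

\section{The a priori estimate}\label{secest}

\begin{proposition}\label{apriori}
Every $u\in C_c^\infty(\R^{1+n})$ satisfies
\begin{gather}
\mu_0^2\|\D u\|^2\le-2(u,\cG u),\label{energy}\\
C^{-1}\|u\|_H\le\|u\|+\|\cG u\|\le C\|u\|_H .\label{equiv}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{product}, $\cG(u^2)=2u\,\cG u+|B^*\D u|^2$. The integral of this
function vanishes by Lemma \ref{invariance}, and \eqref{energy} follows. In
particular, $\|\D u\|\le C(\|u\|+\|\cG u\|)$.

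The first order coefficients of $\cL(t)$ and of
$\cN=\Delta-\langle z,\D\rangle$ are bounded by $C(1+|z|)$, because
$Ax+f=AQz+Am+f$. Lemma \ref{weight}, applied to each $\D_ju(t,\cdot)$ and
integrated in $t$, therefore gives
\begin{equation}\label{drift}
\|\cL(\cdot)u\|+\|\cN u\|\le C\big(\|\D u\|+\|\D^2u\|\big).
\end{equation}
This proves the second inequality in \eqref{equiv}.

For the first one, note that $\cG\D_ju=\D_j\cG u-(A^*\D u)_j$. Hence, by
\eqref{parts} with $F=(\cG u)\D u$, for every $t$ we have
\begin{equation}\label{key}
-\sum_{j=1}^n\int_{\R^n}\D_ju\;\cG\D_ju\dd\nu_t
=\int_{\R^n}\big(\cN u\;\cG u+\langle\D u,A^*\D u\rangle\big)\dd\nu_t .
\end{equation}
Apply \eqref{energy} to each $\D_ju$, sum over $j$, and use \eqref{key} and
\eqref{drift}:
\begin{align*}
\mu_0^2\|\D^2u\|^2&\le2(\cN u,\cG u)+2(\D u,A^*\D u)\\
&\le C\big(\|\D u\|+\|\D^2u\|\big)\|\cG u\|+C\|\D u\|^2 .
\end{align*}
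By Young's inequality and the bound on $\D u$, we get
$\|\D^2u\|\le C(\|u\|+\|\cG u\|)$. The same bound holds for
$\partial_tu=\cG u-\cL(\cdot)u$, by \eqref{drift}.
\end{proof}

\section{The space $H^{1,2}(\R^{1+n},\nu)$}\label{secdense}

Fix $\eta\in C_c^\infty(\R^{1+n})$ equal to $1$ on the unit ball, and put
$\eta_k(t,x)=\eta(t/k,x/k)$ for $k\in\N$. The functions $\eta_k$,
$\partial_t\eta_k$, $\D\eta_k$ and $\D^2\eta_k$ are bounded uniformly in $k$.
So is $\cG\eta_k$, since $|\D\eta_k|\le C/k$ and $|Ax+f|\le Ck$ on the support
of $\eta_k$.

\begin{lemma}\label{dense}
Both $C_c^\infty(\R^{1+n})$ and $D(G_0)$ are dense subspaces of $H$.
\end{lemma}

\begin{proof}
If $u\in H$, then $\eta_ku\to u$ in $H$ by dominated convergence. As $\rho$ is
locally bounded, each $\eta_ku$ is the limit in $H$ of its mollifications. This
settles the case of $C_c^\infty(\R^{1+n})$.

The functions \eqref{exp} and their derivatives $\partial_t,\D,\D^2$ are
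bounded by a multiple of $1+|x|$ and vanish for large $|t|$. Thus
$D(G_0)\subset H$. Given $u\in C_c^\infty(\R^{1+n})$, set
\[
\widehat u(t,\xi)=(2\pi)^{-n}\int_{\R^n}u(t,y)e^{-i\langle y,\xi\rangle}\dd y,
\qquad
v_\xi(t,x)=\operatorname{Re}\big(\widehat u(t,\xi)e^{i\langle x,\xi\rangle}\big).
\]
Then $v_\xi\in D(G_0)$. All the $v_\xi$ are supported in one strip of finite
measure $\nu$, and $\widehat u$ and $\partial_t\widehat u$ decay rapidly in
$\xi$, uniformly in $t$. So $\xi\mapsto v_\xi$ is continuous and integrable with
values in $H$. Its integral lies in the closure of $D(G_0)$, and it equals $u$
by Fourier inversion.
\end{proof}

\section{The domains of $G$ and $G_\#$}\label{secdom}

\subsection{Proof of Theorem \ref{main}}
Let $u\in H$ and let $u_k\in C_c^\infty(\R^{1+n})$ converge to $u$ in $H$. By
\eqref{equiv}, $\cG u_k$ converges in $L^2(\R^{1+n},\nu)$. The limit is $\cG u$,
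since $\cG u_k\to\cG u$ in $L^2_\loc$. Consequently $\cG$ maps $H$ into
$L^2(\R^{1+n},\nu)$, and \eqref{energy} and \eqref{equiv} hold for all $u\in H$.
As $H$ is complete, \eqref{equiv} shows that $\cG$ with domain $H$ is closed. By
Lemma \ref{dense} it is the closure of $G_0$. Thus $D(G)=H$.

It remains to show that $u\in H$ whenever $u\in H^{1,2}_\loc(\R^{1+n})$ and
$K:=\|u\|+\|\cG u\|<\infty$. The function $w_k=\eta_ku$ belongs to $H$, and by
\eqref{product}
\begin{equation}\label{cut}
\cG w_k=\eta_k\cG u+u\,\cG\eta_k+\langle B^*\D\eta_k,B^*\D u\rangle .
\end{equation}
Multiply by $w_k$ and substitute $w_k\D u=u\,(\D w_k-u\,\D\eta_k)$ in the last
term. Then \eqref{energy} gives
\[
\mu_0^2\|\D w_k\|^2\le-2(w_k,\cG w_k)\le CK^2+CK\|\D w_k\|,
\]
so that $\|\D w_k\|\le CK$. Since $w_k=u$ on the ball of radius $k$, letting
$k\to\infty$ we find $\|\D u\|\le CK$. Now \eqref{cut} yields
$\|\cG w_k\|\le CK$, and \eqref{equiv} yields $\|w_k\|_H\le CK$. Letting
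$k\to\infty$ once more, we conclude that $u\in H$. \qed

\subsection{Proof of Theorem \ref{periodic}}
Here $U(t+T,s+T)=U(t,s)$, so $m$, $Q$ and $\rho$ are $T$-periodic. Take as test
functions the smooth $T$-periodic functions that vanish for large $|x|$,
integrate in $t$ over $(0,T)$, and use the cutoffs $\eta(0,x/k)$. The integral
of $\cG w$ in Lemma \ref{invariance} now vanishes by periodicity. Mollification
and the Fourier transform in $x$ preserve periodicity. Hence the proofs of
Proposition \ref{apriori}, Lemma \ref{dense} and Theorem \ref{main} apply with
no other change. \qed

\section{Proof of Theorem \ref{cauchy}}\label{seccauchy}

In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(S,\nu)$, and $C$
may depend on $T_2-T_1$. Estimate \eqref{drift} still holds, since Lemma
\ref{weight} holds for each $t$. Put
\[
X=H^{1,2}(S,\nu),\qquad Y=L^2(S,\nu)\times H^1(\R^n,\nu_{T_2}),\qquad
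\Lambda u=(\cG u,u(T_2,\cdot)).
\]
The trace is well defined and continuous from $X$ to $L^2_\loc(\R^n)$, because
$X$ embeds in $H^1((T_1,T_2);L^2(\Omega))$ for every ball $\Omega$. We have to
show that $\Lambda$ is an isomorphism of $X$ onto $Y$.

Let first $u\in C_c^\infty(\R^{1+n})$, and set $E_0(t)=\int u^2\dd\nu_t$ and
$E_1(t)=\int|\D u|^2\dd\nu_t$. Lemma \ref{invariance}, \eqref{product} and
\eqref{key} give
\begin{align}
E_0'&=\int_{\R^n}\big(|B^*\D u|^2+2u\,\cG u\big)\dd\nu_t,\label{E0}\\
E_1'&=\int_{\R^n}\big(|B^*\D^2u|^2-2\,\cN u\;\cG u
-2\langle\D u,A^*\D u\rangle\big)\dd\nu_t.\label{E1}
\end{align}
By \eqref{drift}, the norms of $E_0$ and $E_1$ in $W^{1,1}(T_1,T_2)$ are at most
$C\|u\|_X^2$, and hence so are their values at $T_2$. Together with
\eqref{drift}, this gives $\|\Lambda u\|_Y\le C\|u\|_X$.

Conversely, let $K=\|\Lambda u\|_Y$. From \eqref{E0} we get
$E_0(s)\le K^2+2K\|u\|$ for $T_1\le s\le T_2$, and integration in $s$ yields
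$\|u\|\le CK$. Integrating \eqref{E0} and \eqref{E1} over $(T_1,T_2)$, we obtain
\begin{align*}
\mu_0^2\|\D u\|^2&\le K^2-2(u,\cG u),\\
\mu_0^2\|\D^2u\|^2&\le K^2+2(\cN u,\cG u)+2(\D u,A^*\D u).
\end{align*}
As in Proposition \ref{apriori}, these inequalities and \eqref{drift} bound
$\D u$, $\D^2u$ and $\partial_tu$ in turn, so that $\|u\|_X\le CK$.

The restrictions of test functions to $S$ are dense in $X$: cut off in $x$,
reflect evenly across $t=T_1$ and $t=T_2$, cut off in $t$, and mollify.
Therefore $\Lambda:X\to Y$ is bounded, and
$\|u\|_X\le C\|\Lambda u\|_Y$ for all $u\in X$. In particular, $\Lambda$ is
injective and has closed range.

Finally, the range is dense. Each $\cL(t)$ preserves the finite dimensional
space $P_N$ of polynomials in $x$ of degree at most $N$. For
$h\in C([T_1,T_2];P_N)$ and $\varphi\in P_N$, the problem
$\Lambda u=(h,\varphi)$ is thus a linear ordinary differential equation in
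$P_N$, and it has a solution $u\in C^1([T_1,T_2];P_N)\subset X$. Such data, with
$N$ arbitrary, are dense in $Y$. Indeed, by the argument of Lemma \ref{dense} it
suffices to approximate $\Phi(t)e^{i\langle x,\xi\rangle}$ in $L^2(S,\nu)$ and
$e^{i\langle x,\xi\rangle}$ in $H^1(\R^n,\nu_{T_2})$. This is achieved by the
Taylor polynomials of the exponential, since they and their gradients are
dominated by $(1+|\xi|)e^{|\xi||x|}$. \qed

\end{document}
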